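\documentclass[10pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[paper=a4paper, left=1.4in, right=1.4in, top=1.2in, bottom=1.5in]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\scal}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
\begin{large}
ON COMPUTING THE VOLUME OF SECTIONS OF NON-CONVEX $\ell_p$ BALLS
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{footnotesize}
\begin{center}
\parbox{0.75\textwidth}{
\noindent\textbf{Abstract.}
We give randomised polynomial-time algorithms for approximating the volume of, and sampling uniformly from, an arbitrary central section of the unit ball of $\ell_p^m$, $0<p<1$. For general $p$-convex bodies given by a membership oracle, approximating the volume takes exponentially many queries.
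}
\end{center}

\bigskip

\noindent {\em 2020 Mathematics Subject Classification.} Primary 52A38; Secondary 52A30, 68W20

\noindent {\em Key words.} volume computation, $p$-convex bodies, sections, Gaussian mixtures, log-concavity
\end{footnotesize}

\bigskip

\section{Introduction}

By the theorem of Dyer, Frieze and Kannan \cite{DFK}, the volume of a convex body can be approximated to any relative accuracy in randomised polynomial time. It is natural to ask how much of this survives without convexity. A basic test case is given by the unit balls of finite-dimensional subspaces of $\ell_p$, that is, by the central sections of
\[
B_p^m=\Big\{y\in\R^m:\ \sum_{i=1}^m|y_i|^p\le 1\Big\},
\]
whose volumes have been studied for a long time (see \cite{MP}, and \cite{Cae} for $p<1$). For $p\geq 1$ they are convex. For $p<1$ no polynomial-time algorithm seems to have been known, even for a single value of $p$. We settle this case, and we allow Euclidean norms $|\cdot|$ of blocks in place of single coordinates.

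\begin{theorem}\label{thm:main}
Let $0<p\le 1$, let $A_1,\ldots,A_m$ be real matrices with $n$ columns whose kernels have trivial intersection, and let
\[
K=\Big\{x\in\R^n:\ \sum_{i=1}^m|A_ix|^p\le 1\Big\}.
\]
There is a randomised algorithm which, given $p$, the $A_i$ and $\varepsilon\in(0,1)$, returns
\begin{enumerate}
\item[(i)] a number which lies in $[e^{-\varepsilon}\vol(K),e^{\varepsilon}\vol(K)]$ with probability at least $3/4$;
\item[(ii)] a point whose law is within $\varepsilon$ in total variation of the uniform measure on $K$.
\end{enumerate}
The number of operations is at most a universal polynomial in $1/p$, $1/\varepsilon$ and the total number of entries of the $A_i$. For rational data, (i) runs on a probabilistic Turing machine in time polynomial in $1/p$, $1/\varepsilon$ and the length of the input.
\end{theorem}

An operation is an arithmetic operation, a comparison or an evaluation of an elementary function on real numbers, or the drawing of a uniform random number. Their number does not depend on how badly the matrices are conditioned. To obtain the section $B_p^m\cap H$, take for $A_1,\ldots,A_m$ the rows of a matrix whose columns are an orthonormal basis of $H$. For another basis matrix $A$, multiply the volume by $\sqrt{\det A^TA}$.

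The closest general result is due to Chandrasekaran, Dadush and Vempala \cite{CDV}. Their algorithm for star-shaped bodies is polynomial in the ratio of the volume of the body to that of its kernel (the set of points which see the whole body). For $p<1$ and $m\ge2$ the kernel of $B_p^m$ is $\{0\}$. Rejection sampling from the convex hull also fails, as $\vol(B_p^m)/\vol(B_1^m)=m^{-(1/p-1)m}e^{O_p(m)}$. The recent non-convex sampler of Vempala and Wibisono \cite{VW} takes a warm start and an isoperimetric inequality for the body as hypotheses. We need neither, because our random walk does not run in $K$. It runs on the scales of a Gaussian mixture, whose joint law is log-concave in suitable coordinates.

The technique behind this log-concavity is due to Eskenazis, Nayar and Tkocz \cite{ENT} and to Nayar and Tkocz \cite{NT}. In \cite{NT} the volume of a section of $B_1^m$ is written as an average of $\det^{-1/2}$, and the determinant is shown to be log-convex in the logarithms of the scales. We combine this with Kanter's representation of stable laws \cite{Kan}, which makes the density elementary, and with bounds that are uniform in the subspace. Stable mixtures are also used in Gibbs samplers for $\ell_p$ priors (see \cite{PSW}).

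Two restrictions in Theorem \ref{thm:main} are essential. First, one cannot expect it for non-central sections. Any approximation of the volume reveals whether an affine subspace meets the interior of the ball, while minimising $\sum|y_i|^p$ over an affine subspace is NP-hard for $p<1$ (see \cite{GJY}). Second, $p$-convexity alone is not enough: in Section \ref{sec:lower} we prove an exponential lower bound for general $p$-convex bodies. On the other hand, in Section \ref{sec:norms} we replace the $|A_ix|$ by arbitrary seminorms. That section, and only that section, relies on the recently announced proof of the logarithmic Brunn--Minkowski inequality \cite{OAI}. We do not know whether the intersection of many bodies of the form $K$ can be handled in polynomial time.

\section{Proofs}

Throughout this section $a=p/2$ and $\|x\|=(\sum_i|A_ix|^p)^{1/p}$. For $s\in\R^m$ we put
\[
M(s)=\sum_{i=1}^m e^{s_i}A_i^TA_i,\qquad h(s)=\tfrac12\log\det M(s).
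\]
The matrix $M(s)$ is positive definite by the assumption on the kernels.

\subsection{Auxiliary results}

For $0<\theta<\pi$ let
\[
b(\theta)=a\log\sin(a\theta)+(1-a)\log\sin((1-a)\theta)-\log\sin\theta .
\]
Kanter's theorem \cite{Kan} says the following. If $\theta$ is uniform on $(0,\pi)$ and $v$ is an independent variable with density $e^{v-e^v}$ (so that $e^v$ is standard exponential), then
\begin{equation}\label{eq:kanter}
\E\exp\Big(-\lambda\, e^{(b(\theta)-(1-a)v)/a}\Big)=e^{-\lambda^a},\qquad\lambda\ge0 .
\end{equation}
On $\Omega=(0,\pi)^m\times\R^m$ we define $s=s(\theta,v)\in\R^m$ and $W$ by
\[
s_i=\frac{b(\theta_i)-(1-a)v_i}{a},\qquad
W(\theta,v)=\sum_{i=1}^m(e^{v_i}-v_i)+h(s(\theta,v)).
\]
Both tasks reduce to the corresponding tasks for $e^{-W}$.

\begin{lemma}\label{lm:formula}
We have
\[
\vol(K)=\frac{\pi^{n/2-m}}{\Gamma(1+n/p)}\int_\Omega e^{-W}.
\]
Moreover, let $(\theta,v)$ have density proportional to $e^{-W}$, let $X$ be conditionally centred Gaussian with covariance $(2M(s(\theta,v)))^{-1}$, and let $U$ be an independent uniform variable on $[0,1]$. Then $U^{1/n}X/\|X\|$ is uniform on $K$.
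\end{lemma}
\begin{proof}
Consider on $\Omega\times\R^n$ the function
\[
F(\theta,v,x)=\pi^{-m}\exp\Big(\sum_{i=1}^m(v_i-e^{v_i})-\scal{M(s(\theta,v))x}{x}\Big).
\]
Its integral over $x$ is $\pi^{n/2-m}e^{-W(\theta,v)}$. By \eqref{eq:kanter} with $\lambda=|A_ix|^2$, $i=1,\ldots,m$, its integral over $(\theta,v)$ is $e^{-\|x\|^p}$. Since
\[
\int_{\R^n}e^{-\|x\|^p}\dd x=\int_0^\infty e^{-t}\vol(t^{1/p}K)\,\dd t=\Gamma(1+n/p)\vol(K),
\]
the formula follows from Tonelli's theorem. The triple $(\theta,v,X)$ has density proportional to $F$, so $X$ has density proportional to $e^{-\|x\|^p}$. By polar integration, the law of $X/\|X\|$ is the same for all densities which are functions of $\|x\|$. For a uniform point $Y$ of $K$, the variable $\|Y\|$ is independent of $Y/\|Y\|$ and has the law of $U^{1/n}$. This gives the second claim.
\end{proof}

The first step of the next proof is the log-convexity of determinants from \cite{NT}.

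\begin{lemma}\label{lm:convex}
The function $h$ is convex, with $\partial_ih\ge0$ and $\sum_i\partial_ih=n/2$. The function $b$ is convex, with $0\le b'\le 2/\delta$ on $(0,\pi-\delta]$ for $0<\delta\le1$. The function $W$ is convex on $\Omega$.
\end{lemma}
\begin{proof}
Stack the matrices $e^{s_i/2}A_i$ on top of each other and apply the Cauchy--Binet formula. This gives a finite expansion
\[
\det M(s)=\sum_k c_ke^{\scal{k}{s}},\qquad c_k\ge0,
\]
over vectors $k\in\mathbb{Z}_{\ge0}^m$ with $\sum_ik_i=n$. Thus $h$ is convex by H\"older's inequality, and $2\nabla h$ is a convex combination of such vectors $k$.

Concavity of the sine on $[0,\pi]$ gives $\sin(c\theta)\ge c\sin\theta$ for $0\le c\le1$. Hence
\[
b''(\theta)=\frac1{\sin^2\theta}-\frac{a^3}{\sin^2(a\theta)}-\frac{(1-a)^3}{\sin^2((1-a)\theta)}
\ge\frac{1-a-(1-a)}{\sin^2\theta}=0 .
\]
The derivative $b'(\theta)=a^2\cot(a\theta)+(1-a)^2\cot((1-a)\theta)-\cot\theta$ tends to $0$ as $\theta\to0$, so it is nonnegative. As $\cot t\le1/t$ on $(0,\pi)$, we get $b'(\pi-\delta)\le\frac1{\pi-\delta}+\frac1\delta\le\frac2\delta$.

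Finally, each $s_i$ is a convex function of $(\theta,v)$, and $h$ is convex and nondecreasing in each argument. So $h(s(\theta,v))$ is convex, and so is $W$.
\end{proof}

Next we locate the mass of $e^{-W}$. The bounds do not involve the entries of the $A_i$.

\begin{lemma}\label{lm:box}
Let $\gamma=1+n/p$, $0<\delta\le1/2$ and
\[
\Omega_\delta=(0,\pi-\delta]^m\times[\log\delta,\log(\gamma/\delta)]^m .
\]
Then $\int_{\Omega_\delta}e^{-W}\ge(1-3m\delta)\int_\Omega e^{-W}$, and on $\Omega_\delta$ all the partial derivatives of $W$ are at most $2\gamma/\delta$ in absolute value.
\end{lemma}
\begin{proof}
Let $(\theta,v)$ have density proportional to $e^{-W}$. By Lemma \ref{lm:convex}, $W$ is nondecreasing in $\theta_i$. So, given the other variables, $\theta_i$ has a nonincreasing density on $(0,\pi)$, and $\Prob(\theta_i>\pi-\delta)\le\delta/\pi$.

By the same lemma,
\begin{equation}\label{eq:slope}
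e^{v_i}-\gamma\le\partial_{v_i}W\le e^{v_i}-1 ,
\end{equation}
because $0\le\frac{1-a}{a}\partial_ih\le\frac{n}{p}$. Thus the conditional density of $v_i$ is a nondecreasing multiple of $e^{v_i-e^{v_i}}$ and a nonincreasing multiple of $e^{\gamma v_i-e^{v_i}}$. Consequently $e^{v_i}$ is stochastically larger than a standard exponential variable and stochastically smaller than a gamma variable with shape and mean $\gamma$. It follows that $\Prob(e^{v_i}<\delta)\le\delta$ and, by Markov's inequality, $\Prob(e^{v_i}>\gamma/\delta)\le\delta$. A union bound proves the first claim.

On $\Omega_\delta$, \eqref{eq:slope} gives $|\partial_{v_i}W|\le\gamma/\delta$, while $0\le\partial_{\theta_i}W=\partial_ih\cdot b'(\theta_i)/a\le 2n/(p\delta)$.
\end{proof}

The last lemma is essentially due to Applegate and Kannan \cite{AK}. We include a proof, since we need to allow random errors in the evaluations. It uses two standard facts.
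\begin{itemize}
\item If $\mu$ is a probability measure with a log-concave density on a convex body of diameter $D$, then the boundary measure of every measurable subset $A$ is at least $D^{-1}\min\{\mu(A),1-\mu(A)\}$ (see \cite{LS}).
\item A lazy reversible Markov chain with stationary law $\nu$ and conductance $\Phi$ is within $\eta$ of $\nu$ in total variation after $O(\Phi^{-2}\log\frac{1}{\eta\min\nu})$ steps, from any starting state (see \cite{SJ}).
\end{itemize}

\begin{lemma}\label{lm:walk}
Let $V$ be a convex function on $[0,1]^d$ which is $L$-Lipschitz in each variable, $L\ge1$. Suppose that each call of a subroutine at a point $u$ returns $V(u)$ up to an additive error $\eta$, with probability at least $1-\eta$, independently of the other calls. Let $0<\varepsilon<1$. One can approximate $\int e^{-V}$ within a factor $e^{\pm\varepsilon}$ with probability at least $3/4$, and sample from the density proportional to $e^{-V}$ within $\varepsilon$ in total variation, in such a way that $1/\eta$ and the number of calls and operations are polynomial in $d$, $L$ and $1/\varepsilon$.
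\end{lemma}
\begin{proof}
It suffices to obtain errors $O(\varepsilon)$. Assume first that the evaluations are exact. After subtracting the value at the centre of the cube, $|V|\le dL$. Divide the cube into $N^d$ congruent cells, $N=\lceil dL/\varepsilon\rceil$, and identify each cell with its centre. On each cell $V$ varies by at most $\varepsilon$.

Fix $\tau\in[0,1]$. Let $\mu$ be the probability measure on the cube with density proportional to $e^{-\tau V}$, and let $\nu_\tau(u)$ be the probability on the centres proportional to $e^{-\tau V(u)}$. On the closed cell $u$ the density of $\mu$ is within a factor $e^{\pm2\varepsilon}$ of $N^d\nu_\tau(u)$. In particular, a uniform point of a cell drawn from $\nu_1$ is a sample of the required accuracy.

Consider the Metropolis chain which proposes each neighbouring cell $u'$ of $u$ with probability $\frac1{4d}$ and accepts with probability $\min\{1,e^{\tau V(u)-\tau V(u')}\}$. It is lazy and reversible for $\nu_\tau$, and the flow from $u$ to $u'$ is $\frac1{4d}\min\{\nu_\tau(u),\nu_\tau(u')\}$. The common facet of these two cells has boundary measure at most $e^{2}N\min\{\nu_\tau(u),\nu_\tau(u')\}$. Applying the isoperimetric inequality to unions of cells, with $D=\sqrt d$, we find
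\[
\Phi\ge\frac{1}{4e^4d^{3/2}N}.
\]
Since $\min\nu_\tau\ge N^{-d}e^{-2dL}$, we can sample from $\nu_\tau$, to inverse polynomial accuracy, in polynomially many steps.

To integrate, let $J=\lceil dL\rceil$ and $Z_j=N^{-d}\sum_ue^{-jV(u)/J}$. Then $Z_0=1$, and $Z_J$ is within a factor $e^{\pm\varepsilon}$ of $\int e^{-V}$. The ratio $Z_{j+1}/Z_j$ is the $\nu_{j/J}$-mean of $e^{-V/J}$, a function with values in $[1/e,e]$. By Hoeffding's inequality, $O(J^2\varepsilon^{-2}\log(2J))$ independent samples determine it within a factor $e^{\pm\varepsilon/J}$, with probability at least $1-\frac{1}{10J}$. We multiply these $J$ estimates.

Let $T$ be the total number of evaluations used above; it is polynomial. With inexact evaluations, each transition changes by $O(\eta)$ in total variation. Each value used in an estimate changes by a factor $e^{O(\eta)}$, except with probability $O(\eta)$. So it is enough to take $\eta=c\varepsilon/T$ with a small universal $c>0$.
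\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\delta=\varepsilon/(30m)$. By Lemma \ref{lm:box}, restricting $e^{-W}$ to $\Omega_\delta$ loses at most a fraction $\varepsilon/10$ of its mass. Map the closure of $\Omega_\delta$ affinely onto $[0,1]^{2m}$. By Lemmas \ref{lm:convex} and \ref{lm:box}, $W$ becomes a convex function which is Lipschitz in each variable with constant
\[
L=\frac{2\gamma}{\delta}\max\{\pi,\log(\gamma/\delta^2)\},
\]
a quantity polynomial in $m$, $n$, $1/p$ and $1/\varepsilon$. One evaluation of $W$ takes $O(m)$ elementary functions and one $n\times n$ determinant. Lemma \ref{lm:walk}, with $\varepsilon/2$ in place of $\varepsilon$, gives an approximation of $\int_\Omega e^{-W}$ and an approximate sample $(\theta,v)$. By Lemma \ref{lm:formula} the former yields (i). The latter yields (ii), since passing from $(\theta,v)$ to $U^{1/n}X/\|X\|$ cannot increase the total variation distance.

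It remains to consider the Turing model. Lemma \ref{lm:walk} tolerates errors, so we only have to compute $W$ within an inverse polynomial error $\eta$. On $(0,\pi-\delta]$ we have $-\log2\le b\le-\log\sin\delta$, so $|s_i|=O(p^{-1}\log(\gamma/\delta))$ on $\Omega_\delta$. We can therefore replace each $e^{s_i}$ by a rational number with polynomially many digits and relative error at most $\eta/(4n)$. By Lemma \ref{lm:convex} this changes $h$ by at most $\eta/2$, and the resulting rational determinant is computed exactly in polynomial time. The other terms of $W$ and the constant in Lemma \ref{lm:formula} are computed to the required accuracy by standard methods.\hfill$\square$

\section{General $p$-convex bodies}\label{sec:lower}

A $p$-norm on $\R^n$ is an absolutely homogeneous function, positive away from the origin, such that $\|x+y\|^p\le\|x\|^p+\|y\|^p$. Its unit ball is a symmetric $p$-convex body. The bodies of Theorem \ref{thm:main} are of this kind, but the theorem of Dyer, Frieze and Kannan does not extend to the whole class, however close $p$ is to $1$.

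\begin{theorem}\label{thm:lower}
For every $0<p<1$ there is $c>0$ with the following property for all large even $n$. No randomised algorithm making at most $e^{cn}$ membership queries can approximate, within a factor $e^{\pm cn}$ and with probability at least $3/4$, the volume of every symmetric $p$-convex body $K$ with $B_2^n\subset K\subset2B_2^n$.
\end{theorem}
\begin{proof}
Let $\delta=(1-p)/2$ and $\kappa=1/(1-\delta)$, so that $p\kappa\le1$ and $\kappa\le2$. For a subspace $F$ of dimension $n/2$, with orthogonal projection $P_F$, put
\[
|x|_F^2=\Big(1+\frac{\delta^2}4\Big)\Big((1+\delta)|P_Fx|^2+(1-\delta)|x-P_Fx|^2\Big).
\]
Each of the norms $|\cdot|$ and $|\cdot|_F$ is at most $\kappa$ times the other. We claim that $\|x\|=\min\{|x|,|x|_F\}$ is a $p$-norm. Indeed, let $\|y\|\le\|x\|=1$. The triangle inequality for the norm which attains the minimum at $x$ gives
\[
\|x+y\|^p\le(1+\kappa\|y\|)^p\le1+p\kappa\|y\|\le1+\|y\|^p .
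\]
The unit ball $K_F$ lies between $B_2^n$ and $2B_2^n$. It contains the unit ball of $|\cdot|_F$, so
\[
\frac{\vol(K_F)}{\vol(B_2^n)}\ge\Big(\big(1+\tfrac{\delta^2}4\big)^2(1-\delta^2)\Big)^{-n/4}\ge e^{\delta^2n/8}.
\]

Now let $F$ be uniformly random and fix $x$ with $|x|>1$. The ratio $\beta=|P_Fx|^2/|x|^2$ has the law of $\xi/(\xi+\zeta)$, where $\xi,\zeta$ are independent $\chi^2$ variables with $n/2$ degrees of freedom. If $x\in K_F$, then $(1+\delta^2/4)(1+\delta(2\beta-1))\le1$, which forces $\beta\le\frac12-t$ with $t=\delta/10$. Therefore
\[
\Prob(x\in K_F)\le\E e^{t((1-2t)\zeta-(1+2t)\xi)}=(1+4t^2+16t^4)^{-n/4}\le e^{-\delta^2n/200}.
\]
Take $c=\delta^2/400$ and run an algorithm on $B_2^n$. Its queries are independent of $F$, so with probability at least $1-e^{-cn}$ all of them have the same answers for $K_F$. If the algorithm succeeded on every body with probability at least $3/4$, then for large $n$ some output would be correct for both $B_2^n$ and some $K_F$. This is impossible, because $2c<\delta^2/8$.
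\end{proof}

\section{Sums of arbitrary seminorms}\label{sec:norms}

Mixing indicators of convex bodies instead of Gaussians gives a second algorithm, which covers more bodies. It rests on the logarithmic Brunn--Minkowski inequality: for symmetric convex bodies $P,Q$ in $\R^n$ with support functions $h_P,h_Q$, and $0\le\lambda\le1$,
\begin{equation}\label{eq:logBM}
\vol\big(\{x:\ \scal{x}{u}\le h_P(u)^{1-\lambda}h_Q(u)^\lambda\text{ for all }u\}\big)\ge\vol(P)^{1-\lambda}\vol(Q)^\lambda .
\end{equation}
This was conjectured in \cite{BLYZ}. Its proof appears in the preprint \cite{OAI} (see also \cite{LSX}), which to our knowledge has not yet been refereed, so we display it as a hypothesis.

\begin{theorem}\label{thm:norms}
Assume \eqref{eq:logBM}. Let $0<p\le1$ and let $N_1,\ldots,N_m$ be seminorms on $\R^n$, given by evaluation oracles, with $r|x|\le\max_iN_i(x)\le R|x|$ for known $r,R>0$. Then tasks (i) and (ii) of Theorem \ref{thm:main} can be performed for
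\[
K=\Big\{x\in\R^n:\ \sum_{i=1}^mN_i(x)^p\le1\Big\}
\]
with a number of operations and oracle calls polynomial in $n$, $m$, $1/p$, $1/\varepsilon$ and $\log(R/r)$.
\end{theorem}
\begin{proof}
For $t\in\R^m$ let $P_t=\{x:\ N_i(x)\le e^{t_i}\text{ for all }i\}$. We first recall why \eqref{eq:logBM} makes $\vol(P_t)$ log-concave in $t$ (compare \cite{Sar}). Write $N_i(x)=\sup_{u\in C_i}\scal{x}{u}$. For $u\in C_i$ we have $h_{P_t}(u)\le e^{t_i}$. So the set in \eqref{eq:logBM} formed from $P_t$ and $P_{t'}$ is contained in $P_{(1-\lambda)t+\lambda t'}$, as needed. Moreover, for $\sigma\geq0$,
\begin{equation}\label{eq:incl}
P_t\subset P_{t+\sigma e_i}\subset e^\sigma P_t .
\end{equation}

We use the auxiliary variables of the product slice sampler \cite{DWW}. On $\R^m\times\R^n$ let
\[
F(v,x)=\exp\Big(\sum_{i=1}^m(v_i-e^{v_i})\Big)\mathbf 1_{P_{v/p}}(x).
\]
The integral of $F$ over $v$ is $\exp(-\sum_iN_i(x)^p)$. Its integral over $x$ is $e^{-W(v)}$, where now
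\[
W(v)=\sum_{i=1}^m(e^{v_i}-v_i)-\log\vol(P_{v/p}).
\]
As in Lemma \ref{lm:formula}, $\Gamma(1+n/p)\vol(K)=\int e^{-W}$. Likewise, if $v$ has density proportional to $e^{-W}$ and $X$ is conditionally uniform on $P_{v/p}$, then $U^{1/n}X/(\sum_iN_i(X)^p)^{1/p}$ is uniform on $K$.

The function $W$ is convex, and by \eqref{eq:incl} it satisfies \eqref{eq:slope} almost everywhere. The proof of Lemma \ref{lm:box} shows that the cube $[\log\delta,\log(\gamma/\delta)]^m$ carries all but a fraction $2m\delta$ of the mass of $e^{-W}$, and that on this cube $W$ is $\gamma/\delta$-Lipschitz in each variable. Take $\delta=\varepsilon/(30m)$. For $v$ in the cube, the convex body $P_{v/p}$ has a membership oracle and lies between two known centred balls, the ratio of whose radii is $(R/r)(\gamma/\delta^2)^{1/p}$. The logarithm of this ratio is polynomial in the parameters. Hence the algorithms for convex bodies \cite{DFK,LS} compute $\log\vol(P_{v/p})$ within $\eta$ with probability at least $1-\eta$, and sample from $P_{v/p}$ within $\eta$ in total variation, in time polynomial in the parameters and $1/\eta$. Lemma \ref{lm:walk} now applies, and we conclude as in the proof of Theorem \ref{thm:main}.
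\end{proof}

Theorems \ref{thm:lower} and \ref{thm:norms} separate two ways of building a $p$-norm out of norms. The $\ell_p$ sum of any number of them is tractable, whereas the minimum of two Euclidean norms, when accessed only through membership in its unit ball, is not.

\begin{thebibliography}{99}

\bibitem{AK}
Applegate, D., Kannan, R.,
Sampling and integration of near log-concave functions.
\emph{Proc. 23rd ACM STOC} (1991), 156--163.

\bibitem{BLYZ}
B\"or\"oczky, K., Lutwak, E., Yang, D., Zhang, G.,
The log-Brunn-Minkowski inequality.
\emph{Adv. Math.} 231 (2012), 1974--1997.

\bibitem{Cae}
Caetano, A. M.,
Weyl numbers in sequence spaces and sections of unit balls.
\emph{J. Math. Anal. Appl.} 163 (1992), 1--17.

\bibitem{CDV}
Chandrasekaran, K., Dadush, D., Vempala, S.,
Thin partitions: isoperimetric inequalities and a sampling algorithm for star shaped bodies.
\emph{Proc. 21st ACM--SIAM SODA} (2010), 1630--1645.

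\bibitem{DWW}
Damien, P., Wakefield, J., Walker, S.,
Gibbs sampling for Bayesian non-conjugate and hierarchical models by using auxiliary variables.
\emph{J. R. Stat. Soc. Ser. B} 61 (1999), 331--344.

\bibitem{DFK}
Dyer, M., Frieze, A., Kannan, R.,
A random polynomial-time algorithm for approximating the volume of convex bodies.
\emph{J. ACM} 38 (1991), 1--17.

\bibitem{ENT}
Eskenazis, A., Nayar, P., Tkocz, T.,
Gaussian mixtures: entropy and geometric inequalities.
\emph{Ann. Probab.} 46 (2018), 2908--2945.

\bibitem{GJY}
Ge, D., Jiang, X., Ye, Y.,
A note on the complexity of $L_p$ minimization.
\emph{Math. Program.} 129 (2011), 285--299.

\bibitem{Kan}
Kanter, M.,
Stable densities under change of scale and total variation inequalities.
\emph{Ann. Probab.} 3 (1975), 697--707.

\bibitem{LSX}
Liu, Y., Sun, Q., Xiong, G.,
The centered logarithmic Brunn--Minkowski inequality.
Preprint (2026), arXiv:2610.10152.

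\bibitem{LS}
Lov\'asz, L., Simonovits, M.,
Random walks in a convex body and an improved volume algorithm.
\emph{Random Structures Algorithms} 4 (1993), 359--412.

\bibitem{MP}
Meyer, M., Pajor, A.,
Sections of the unit ball of $\ell_p^n$.
\emph{J. Funct. Anal.} 80 (1988), 109--123.

\bibitem{NT}
Nayar, P., Tkocz, T.,
On a convexity property of sections of the cross-polytope.
\emph{Proc. Amer. Math. Soc.} 148 (2020), 1271--1278.

\bibitem{OAI}
OpenAI,
The logarithmic Brunn--Minkowski conjecture.
Preprint (September 2026), github.com/openai/math.

\bibitem{PSW}
Polson, N. G., Scott, J. G., Windle, J.,
The Bayesian bridge.
\emph{J. R. Stat. Soc. Ser. B} 76 (2014), 713--733.

\bibitem{Sar}
Saroglou, Ch.,
Remarks on the conjectured log-Brunn-Minkowski inequality.
\emph{Geom. Dedicata} 177 (2015), 353--365.

\bibitem{SJ}
Sinclair, A., Jerrum, M.,
Approximate counting, uniform generation and rapidly mixing Markov chains.
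\emph{Inform. and Comput.} 82 (1989), 93--133.

\bibitem{VW}
Vempala, S., Wibisono, A.,
The geometry of efficient nonconvex sampling.
Preprint (2026).

\end{thebibliography}
\end{document}
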